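# Pricing Spanning Trees: Why a Single Price Is Almost Optimal

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the *Stackelberg minimum spanning tree game*. A leader prices the $b$ blue edges of a graph, the red edges have fixed costs, and a follower buys a minimum spanning tree. Cardinal et al. (2007) showed that charging one price on all blue edges is a $\min\{k,1+\ln b,1+\ln W\}$-approximation, where $k$ is the number of distinct red costs and $W$ is the largest ratio between them. The strongest published lower bound is APX-hardness.

We show that all three guarantees have the optimal exponent. For every $\epsilon>0$ and every large constant $k$, it is NP-hard to approximate the optimal revenue within $k^{1-\epsilon}$. Moreover, no polynomial-time algorithm achieves ratio $(\ln b)^{1-\epsilon}$ or $(\ln W)^{1-\epsilon}$, unless NP has quasi-polynomial-time algorithms. Our reduction adapts the equal-revenue construction that Bernasconi, Castiglioni and Celli used for agent-designed contracts, and runs it at many scales at once.

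## 1 Introduction

Stackelberg pricing describes a seller whose customer solves an optimization problem [12, 6]. In the spanning tree version, StackMST, the seller owns some links of a network and competitors own the rest. The customer must connect all sites and buys the cheapest tree.

Cardinal et al. [8] introduced this game and analyzed *Best-out-of-$k$*, which tries each red cost as a common price for all blue edges. They proved that their linear relaxation cannot do asymptotically better, and observed that this does not make the algorithm optimal. To our knowledge, neither their algorithm nor their APX-hardness has been improved in the published literature on general graphs. In this paper, we close the gap up to an arbitrarily small loss in the exponent.

### 1.1 Challenges, Results, and Techniques

**Negative result.** Theorem 1 gives hardness factors $k^{1-\epsilon}$, $(\ln b)^{1-\epsilon}$ and $(\ln W)^{1-\epsilon}$. The reduction is deterministic. We leave open whether $\epsilon$ can be removed.

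**Equal-revenue ladders.** We start from the hardness proof of Bernasconi, Castiglioni and Celli [3] for menus that sell hidden actions. They place the buyer's values on a ladder whose rungs all carry the same revenue. They then encode an independent set instance so that a conflict gives the buyer a cheap deviation, which collapses the rungs into one. In our instance the rungs are $K$ price levels, and the deviation is a cycle of cheap edges. To earn at a level, the leader must split the graph into small parts without cutting the edges needed at lower prices. This forces her to solve a packing problem.

**Many scales.** A single packing gap seems too weak for a tight bound, since the packed sets grow with the gap and large parts earn little. We view the levels as time and attach a fresh packing instance to every dyadic interval. Of the mass that earns in the first half of an interval, only a small fraction can earn again in the second half. These losses multiply over $\log_2K$ scales, while the honest parts have polylogarithmic size.

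**Keeping the copies apart.** The leader could try to assemble one hyperedge from several copies of the packing instance. We prevent this with offsets in a Hamming space, together with polynomial fingerprints.

**Accounting for cheating.** The leader may also sacrifice future revenue in order to ignore a constraint. We measure the sacrifice by a multiplicative version of fractional vertex cover. Each unit of this potential pays for only a small power of $K$ levels.

### 1.2 Related Work

StackMST is NP-hard on planar graphs and polynomial on graphs of bounded treewidth [9]. Bilò et al. [4] study further special cases and variants. The logarithmic guarantee of a single price extends to general pricing problems [2, 6]. For shortest paths, Roch et al. [15] give a logarithmic approximation, and [5, 10] prove hardness within $2-\epsilon$. Briest and Khanna [5] ask whether any single-customer Stackelberg pricing problem has super-constant hardness.

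Reductions from independent set through geometrically spaced values were used earlier for pricing with many customers [7], and the tight examples of [8] are equal-revenue ladders. Our packing instance uses standard tools: label cover [1, 14, 11], partition systems in the style of Feige [11], and Ramanujan graphs [13].

## 2 Model

An instance is a multigraph on $n$ vertices with $b$ blue edges and a set of red edges. The red edges have positive costs and contain a spanning tree. The interaction is as follows:

i) The leader sets a nonnegative price on each blue edge. The *weight* of an edge is its cost or its price.

ii) The follower buys a minimum spanning tree, preferring blue edges in ties.

iii) The leader receives the prices of the blue edges in the tree.

We write $\mathrm{OPT}$ for the maximum revenue and $[m]=\{1,\dots,m\}$. We use one consequence of Kruskal's algorithm: for every $\theta$, the tree edges of weight above $\theta$ form a forest after contracting all edges of weight at most $\theta$.

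## 3 Best-out-of-$k$ is almost optimal

**Theorem 1.** *Fix $\epsilon\in(0,1)$.*

1. *For every sufficiently large constant $k$, it is NP-hard to approximate StackMST with at most $k$ distinct red costs within $k^{1-\epsilon}$.*
2. *No polynomial-time algorithm approximates StackMST within $(\ln\max\{n,b,W\})^{1-\epsilon}$, unless every problem in NP can be solved in quasi-polynomial time.*

Section 4 builds the instance and Section 5 bounds its revenue. The lemmas are proved in the appendices.

## 4 From packing to pricing

### 4.1 The Packing Problem

We use hypergraphs on the vertex set $\{0,\dots,\Delta-1\}\times[m]$. They are given by maps $e_a:[m]\times[D]\to[m]$ with $e_0(x,\lambda)=x$. Each $x\in[m]$ and *label* $\lambda\in[D]$ define the hyperedge
$$e(x,\lambda)=\{(a,e_a(x,\lambda)):0\le a<\Delta\}.$$

**Lemma 1.** *For every $\rho\in(0,1)$ there are constants $\Delta,D\ge2$ with the following property. Given a 3-CNF formula $\varphi$ and $K=2^L$ with $L\ge1$, one can build such a hypergraph in time $\mathrm{poly}(|\varphi|,K)$ so that:*

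- *If $\varphi$ is satisfiable, there is $\lambda^*:[m]\to[D]$ such that $x\mapsto e_a(x,\lambda^*(x))$ is a bijection for every $a$.*
- *Otherwise, for every family of disjoint vertex sets of size at most $K$ each, at most $\rho m$ values of $x$ have a hyperedge $e(x,\lambda)$ contained in one of the sets.*

It is crucial that $\Delta$ and $D$ do not depend on $K$.

### 4.2 The Pricing Instance

Fix an integer $r\ge5$, and let $J$ be a large integer. Constants in $O(\cdot)$ may depend on $r$. Set
$$L=rJ,\qquad K=2^L,\qquad R=2^J,\qquad \rho=\tfrac1{57r}.$$
Take the hypergraph of Lemma 1, and set
$$T=\Delta L/\rho,\qquad \kappa=(J\Delta T)^r.$$
Let $q$ be the smallest prime that is at least $\max\{D^L,K^5/\rho\}$.

**Time.** Consider the dyadic subintervals of $[K]$. An interval $v$ of *height* $h$ has $2^h$ elements, the first being $v^-$ and the last $v^+$. A *block* is an interval of height less than $L$. An *epoch* is an interval whose height is a positive multiple of $J$. For a block $v$, let $w(v)$ be the smallest epoch strictly containing it.

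**Vertices.** There are two sides, $A$ and $B$. Each side has one vertex for every joint value of the coordinates below, where $v$ ranges over blocks, $w$ over epochs, and $t$ over $[K]$. Let $N=|A|=|B|$. A block $v$ of height $h$ is *selected* at a vertex if $j_{w(v)}=h\bmod J$.

| Coordinate | Range | Revealed on $A$ at time | Revealed on $B$ at time |
|---|---|---|---|
| position $x_v$ | $[m]$ | $v^-$ | $v^-$ |
| role $a_v$ | $\{0,\dots,\Delta-1\}$ | $v^-$ if $v$ is selected, else $v^++1$ | $v^++1$ |
| scale $j_w$ | $\{0,\dots,J-1\}$ | $w^-$ | $w^++1$ |
| direction $i_w$ | $[T]$ | $w^++1$ | $w^-$ |
| seed $s_t$ | $\mathbb F_q$ | $t$ | $t$ |
| offset $g_{w,t}$, for $t\in w$ | $(\mathbb F_q^2)^T$ | $t$ | $t$ |

Positions and roles *start* at time $v^-$, scales and directions at $w^-$, and seeds and offsets at $t$. No coordinate is revealed before it starts.

For $1\le t\le K+1$, a *level-$t$ cluster* is a maximal set of vertices on one side that agree on all coordinates revealed by time $t$. Clusters are nested, and those of level $K+1$ are singletons.

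A coordinate is *settled* at time $t$ in either of two cases:

- it is a position, seed or offset that starts by time $t$;
- it is a role, scale or direction whose interval ends before $t$.

Let $N_t$ be the number of joint values of the settled coordinates, and let $c_t=N/N_t$. Then $c_1>\dots>c_{K+1}=1$. The identity $c_tN_t=N$ is the equal-revenue ladder.

Each $t\in[K]$ lies in $r$ epochs, and in one selected block for each of them. Hence a level-$t$ cluster has $c_t/(J\Delta)^r$ vertices on side $A$, or $c_t/T^r$ on side $B$. In both cases it has at least $c_t/\kappa$ vertices.

**Red edges.** Any two vertices are joined by a red edge of cost $c_t$, where $t\ge1$ is the first level at which their clusters differ.

**Blue edges.** A *labeling* $\lambda$ assigns a label $\lambda_v\in[D]$ to every block. At most $L$ blocks start at a given time $t$. Encode their labels injectively as $z_t\in\mathbb F_q$, and put
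$$\phi_t(\lambda,s)=\Big(z_t,\ \sum_{\tau\le t}z_\tau s^\tau\Big)\in\mathbb F_q^2.$$
For every $\beta\in B$ and every labeling $\lambda$, a blue edge joins $\beta$ to the vertex $\alpha(\beta,\lambda)\in A$ obtained from $\beta$ as follows:

- for each selected block $v$, replace $x_v$ by $e_{a_v}(x_v,\lambda_v)$;
- for each epoch $w$ and each $t\in w$, add $\phi_t(\lambda,s_t)$ to entry $i_w$ of $g_{w,t}$.

All other coordinates are copied. Two properties follow directly.

**(P1)** The coordinates of $\alpha(\beta,\lambda)$ that start by time $t$ depend only on the coordinates of $\beta$ that start by time $t$ and the labels of the blocks that start by time $t$.

**(P2)** The level-$t$ clusters of the two ends of a blue edge determine $z_1,\dots,z_t$, through the differences of their offsets.

**Size.** There are fewer than $2K$ blocks, and both $T$ and $\log q$ are $O(L)$. Therefore $n$, $b$, $W$ and the construction time are at most
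$$2^{O(K(\log|\varphi|+L^2))}.\tag{1}$$
There are at most $K+1$ distinct red costs.

When $\varphi$ is satisfiable, the leader collects half of every rung.

**Lemma 2 (Completeness).** *If $\varphi$ is satisfiable, then $\mathrm{OPT}\ge KN/2$.*

## 5 Bounding the revenue

Fix arbitrary prices. For $0\le t\le K$, let $\mathcal X_t$ be the partition into connected components of the edges of weight at most $c_{t+1}$. We call its members *parts*. The partition $\mathcal X_0$ has one part. For $t\ge1$, the partition $\mathcal X_t$ refines $\mathcal X_{t-1}$, and its parts are unions of level-$t$ clusters.

A blue edge is *alive at time $t$* if its ends lie in the same part of $\mathcal X_t$, whatever its price. For $t\ge1$, a part of $\mathcal X_t$ is *small* if it has at most $K$ level-$t$ clusters. Let $S_t$ be the union of the small parts, and let $U_v=\bigcup_{t\in v}S_t$ for each dyadic interval $v$.

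### 5.1 The Potential

A set or function is *$t$-measurable* if it depends only on the side of a vertex and on the coordinates that start by time $t$. Define
$$\Psi_t=\min\Big\{\sum_{y\in A\cup B}\omega(y)\ :\ \omega\ge0\text{ is $t$-measurable},\ \ \omega(\alpha)\omega(\beta)\ge1\text{ for all blue }\alpha\beta\text{ alive at time }t\Big\}.$$
The function $\omega\equiv1$ is feasible, and the minimum is attained by compactness. Fix a minimizer $\omega_t$, and write $\omega_t(Z)$ for its sum over a set $Z$, called the *mass* of $Z$.

A function feasible at one time is feasible at all later times, so $2N\ge\Psi_0\ge\dots\ge\Psi_K\ge0$. The *loss* of an epoch $w$ is $\ell_w=\Psi_{w^--1}-\Psi_{w^+}$.

Up to the drop in potential, masses are stable and satisfy a Hall-type condition.

**Lemma 3.** *Let $t'\le t$ and $\ell=\Psi_{t'}-\Psi_t$.*

1. *If $Z$ is a union of parts of $\mathcal X_t$, then $\omega_t(Z)\le\omega_{t'}(Z)\le\omega_t(Z)+\ell$.*
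2. *Let $Z,Z'$ be $t$-measurable sets on opposite sides. If every blue edge alive at time $t$ with an end in $Z$ has its other end in $Z'$, then $\omega_{t'}(Z)\le2\omega_{t'}(Z')+2\ell$.*

The revenue is controlled by the mass of the small parts.

**Lemma 4.** *The revenue is at most $6\kappa N+\frac\kappa2\sum_{t=1}^K\omega_t(S_t)$.*

### 5.2 Small Parts Rarely Recur

The next lemma is the core of the proof, and the only place where unsatisfiability enters.

**Lemma 5.** *Suppose $\varphi$ is unsatisfiable. Let $u$ and $v$ be the first and second halves of a dyadic interval. Put $w=w(v)$ and $\omega=\omega_{w^--1}$. Then*
$$\omega(U_u\cap U_v)\le39\rho\,\omega(U_u)+17J\Delta^2\ell_w.$$

Applying it at every height gives the following bound.

**Lemma 6 (Soundness).** *If $\varphi$ is unsatisfiable, then $\mathrm{OPT}\le17\kappa L^2\Delta^2R^2N$.*

We now combine the results above.

**Proof of Theorem 1.** Choose $r\ge5/\epsilon$. We have $17\kappa L^2\Delta^2=O(J^{2r+2})$, which is at most $R/2$ for large $J$. By Lemmas 2 and 6, $\mathrm{OPT}\ge KN/2$ if $\varphi$ is satisfiable, and $\mathrm{OPT}\le R^3N/2$ otherwise. Any approximation ratio below $K/R^3=K^{1-3/r}$ therefore decides satisfiability.

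For part 1, take the largest $J$ with $K+1\le k$. Then $k\le2^rK$, so $k^{1-\epsilon}<K^{1-3/r}$ for large $k$. Since $K$ is constant, the bound (1) is polynomial.

For part 2, take the smallest $J$ with $K\ge(\log_2|\varphi|)^r$. Then (1) is $2^{O(K^{1+1/r})}$, which is quasi-polynomial in $|\varphi|$. Moreover, $(1+1/r)(1-\epsilon)<1-3/r$. Hence $(\ln\max\{n,b,W\})^{1-\epsilon}<K^{1-3/r}$ for all large formulas. ∎

## A From packing to pricing (Section 4)

### Proof of Lemma 1

We use two published results.

- **Label cover [1, 14, 11].** For every $\delta>0$, a formula $\varphi$ can be mapped in polynomial time to a system of binary constraints over a constant alphabet $\Sigma$. The constraint graph is bipartite and biregular with constant degrees, and each constraint has a satisfying pair. If $\varphi$ is satisfiable, so is the system. Otherwise, every assignment satisfies at most a $\delta$ fraction of the constraints.
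- **Expanders [13].** For every $\eta>0$ there is a constant $d_0$ such that, for every $L$, one can build in time $2^{O(L)}$ a $d_0$-regular graph $\mathcal E$ of girth greater than $2L$. All its eigenvalues except the top one are at most $\eta d_0$ in absolute value.

Take $\delta=\rho/6$, $D=\max\{2,|\Sigma|^2\}$ and $\eta=\rho/(6D)$. List the satisfying pairs of each constraint as labels $1,\dots,D$, with repetitions.

By the expander mixing lemma, any two sets of density above $\eta$ in $\mathcal E$ are joined by an edge. Moreover, a graph of minimum degree at least 3 and girth above $2L$ has more than $2^L$ vertices. So every subgraph of $\mathcal E$ on at most $K$ vertices is 2-degenerate, and hence 3-colorable.

**Construction.** Let $\Gamma$ be a multigraph whose vertices are two copies of each constraint. For each variable $y$, join every two copies containing $y$ by an edge *tagged* $y$. The cliques of the left variables partition the vertices and have the same even size, and so do those of the right variables. Thus the edges of $\Gamma$ split into perfect matchings.

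Let $\Gamma'$ be the tensor product of $\Gamma$ and $\mathcal E$, with tags and labels inherited from $\Gamma$. Identify its vertex set with $[m]$. The edges above one perfect matching of $\Gamma$ form a regular bipartite graph. By König's theorem, the edges of $\Gamma'$ therefore split into a constant number $d$ of perfect matchings.

For each edge $f$ of $\Gamma'$, number its ends 0 and 1, and create an element $(f,\xi)$ for every $\xi\in\{0,1\}^\Sigma$. The hyperedge $e(x,\lambda)$ contains $x$. For each edge $f$ at $x$, it also contains every $(f,\xi)$ in which $\xi_\sigma$ equals the number of $x$ on $f$, where $\sigma$ is the value that $\lambda$ gives to the tag of $f$.

Consider hyperedges at the two ends of $f$. If they agree on its tag, they partition the elements of $f$. Otherwise they intersect.

Class 0 of the hypergraph is $[m]$. There is one further class for each of the $d$ matchings and each complementary pair $\{\xi,\bar\xi\}$, consisting of all $(f,\xi)$ and $(f,\bar\xi)$ with $f$ in that matching. Each class has $m$ elements and meets every hyperedge exactly once. So the hypergraph has the required form, with $\Delta=1+d2^{|\Sigma|-1}$.

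**Completeness.** The labels given by a satisfying assignment agree on every tag. Their hyperedges partition the vertex set, which gives the bijections.

**Soundness.** Fix the disjoint sets. Let $Z$ consist of those $x$ that have a hyperedge inside one of the sets, and fix such a label for each of them.

Within each set, the members of $Z$ project to at most $K$ vertices of $\mathcal E$. Color these with three colors and keep the members of $Z$ in the most popular color. This leaves $Z'\subseteq Z$ with $|Z'|\ge|Z|/3$. Adjacent members of $Z'$ lie in different sets. Their hyperedges are therefore disjoint, and their labels agree on the tag.

For a vertex $c$ of $\Gamma$, call a label *heavy* if more than an $\eta$ fraction of the vertices above $c$ belong to $Z'$ and carry that label. By expansion, heavy labels of two distinct vertices of $\Gamma$ agree on every shared variable. Choosing one heavy label wherever possible thus defines an assignment that satisfies all the corresponding constraints. So at most a $\delta$ fraction of the vertices of $\Gamma$ have a heavy label, and
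$$|Z|\le3(\delta+D\eta)m=\rho m.\qquad∎$$

### Proof of Lemma 2

For $\beta\in B$, define the labeling $\lambda^\beta_v=\lambda^*(x_v(\beta))$. The *partner* of $\beta$ is $\alpha=\alpha(\beta,\lambda^\beta)$. This map is a bijection from $B$ to $A$: from $\alpha$ we recover the positions of $\beta$ by Lemma 1, then $\lambda^\beta$, and then the offsets of $\beta$.

The *level-$t$ key* of both partners is the list of the settled coordinates at time $t$, with positions read from $\beta$ and offsets read from $\alpha$. The other settled coordinates are common to both. There are exactly $N_t$ keys, and the level-$t$ key determines all earlier ones. At level 0 all vertices have the same key.

The key is constant on level-$t$ clusters:

- On side $A$, the role of a selected block is revealed together with its position. So the cluster determines the settled positions of $\beta$.
- On side $B$, the cluster determines the labels $\lambda^\beta_v$ and directions $i_w$ that start by time $t$. So it determines the settled offsets of $\alpha$.

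Take any $\beta$, and change $\lambda^\beta$ only at the block $\{t\}$, obtaining $\lambda'$. By (P1), the vertex $\alpha(\beta,\lambda')$ has the same level-$(t-1)$ key as $\beta$. Its level-$t$ key differs, because $z_t$ has changed and so have the offsets at time $t$.

Consider the graph whose vertices are the level-$t$ keys and whose edges are these blue edges. It has no isolated vertex, so it has a spanning forest $F_t$ with at least $N_t/2$ edges. The sets $F_t$ are disjoint, since $F_t$ joins different level-$t$ keys and later forests do not.

Price $F_t$ at $c_t$ for each $t\in[K]$, and price all other blue edges above $c_1$. Every edge of weight below $c_t$ joins vertices with the same level-$t$ key. Blue edges have priority, so Kruskal's algorithm accepts all of $F_t$. The revenue is at least $\sum_tc_tN_t/2=KN/2$. ∎

## B Bounding the revenue (Section 5)

### Proof of Lemma 3

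For part 1, the function equal to $\omega_{t'}$ on $Z$ and to $\omega_t$ elsewhere is feasible at time $t$. Optimality gives $\omega_t(Z)\le\omega_{t'}(Z)$. The same inequality for the complement of $Z$ gives the upper bound.

For part 2, halve $\omega_{t'}$ on $Z$ and double it on $Z'$. The result is feasible at time $t$, so
$$\Psi_t\le\Psi_{t'}-\tfrac12\omega_{t'}(Z)+\omega_{t'}(Z').\qquad∎$$

### Proof of Lemma 4

All tree edges have weight at most $c_1$, and those of weight at most 1 earn at most $2N$ in total.

For $t\in[K]$, the blue tree edges with price in $(c_{t+1},c_t]$ are alive at time $t-1$ and form a forest on the parts of $\mathcal X_t$. It therefore suffices to charge $c_t$ to each part $X\in\mathcal X_t$ that touches a blue edge alive at time $t-1$. There are three cases.

**No blue edge has both ends in $X$.** Then no later part inside $X$ is charged, so these parts are disjoint over all times. Each has at least $c_t/\kappa$ vertices. Their total charge is at most $2\kappa N$.

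**$X$ is not small.** Then $|X|\ge Kc_t/\kappa$. These parts contribute at most $2\kappa N/K$ per level, and at most $2\kappa N$ in total.

**$X$ is small and contains a blue edge $\alpha\beta$.** Call a role $a_v$ *free* if $t\in v$ and $v$ is not selected at $\alpha$, or equivalently at $\beta$. Let $A'\subseteq A$ consist of the vertices that agree with $\alpha$ on all coordinates starting by time $t$, except possibly the free roles. Define $B'$ from $\beta$ in the same way.

Both sets have $c_t/\kappa$ vertices. They lie in $X$, because the free roles are not yet revealed on either side. Each value of the free roles picks out equally large subsets of $A'$ and $B'$, and a blue edge joins these subsets. The function $\omega_t$ is constant on each subset. The two constants have product at least 1, hence sum at least 2.

Thus $c_t\le\frac\kappa2\omega_t(X)$. Summing over the three cases proves the lemma. ∎

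### Proof of Lemma 5

We first record a standard isoperimetric fact. Two $T$-tuples are *neighbors in direction $i$* if they differ exactly in entry $i$.

**Claim 1.** *In any set of at most $2^L$ tuples, one can mark at most $L$ directions at each tuple so that, of any two neighbors in direction $i$, at least one has $i$ marked.*

*Proof.* Suppose every tuple of a nonempty set has neighbors in at least $d$ directions. We show by induction that the set has at least $2^d$ tuples. For $d\ge1$, split it by an entry on which it is not constant. There are at least two classes, and each satisfies the hypothesis with $d-1$.

Consequently, some tuple has neighbors in at most $L$ directions. Mark these directions, delete the tuple, and repeat. ∎

**Setup.** Write $\ell=\ell_w$, $U=U_u$ and $Y=U_u\cap U_v$. For a set $Z$, let $Z^a$ consist of its vertices at which $v$ is selected and $a_v=a$. Blue edges preserve these two conditions.

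We always apply Lemma 3(2) with $t'=w^--1$ and $t=v^+$, so its additive term is at most $2\ell$. The function $\omega$ does not depend on coordinates that start at time $w^-$ or later.

On side $B$, neither $j_w$ nor $a_v$ is revealed by time $v^+$. Hence, for every $a$,
$$\omega(U^a\cap B)=\mu:=\frac{\omega(U\cap B)}{J\Delta},\qquad\omega(Y^a\cap B)=\frac{\omega(Y\cap B)}{J\Delta}.\tag{2}$$
For $\beta\in Y^0\cap B$, let $\beta^a$ be obtained by setting $a_v=a$. It has the same mass and the same level-$v^+$ cluster as $\beta$.

Since $U$ is a union of parts of $\mathcal X_{v^+}$, Lemma 3(2) gives
$$\omega(U^a\cap A)\le2(\mu+\ell).\tag{3}$$

For each vertex of $Y$, take its part at the first time in $v$ when that part is small. These *stopped parts* partition $Y$. In the same way, the first small parts during $u$ partition $U$, and we call them *early parts*. Each stopped part lies in an early part.

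**Marked vertices.** Let $X$ be a part stopped at time $t$. The *profile* of $\alpha\in X\cap A$ is the $T$-tuple whose $i$-th entry lists the $i$-th entries of $g_{w,\tau}(\alpha)$ for $w^-\le\tau\le t$. It depends only on the level-$t$ cluster, so $X$ has at most $K$ profiles.

Apply Claim 1 to these profiles. Call $\alpha$ *marked* if direction $i_w(\alpha)$ is marked at its profile. Neither the cluster nor the mass of $\alpha$ depends on $i_w$. By (3), the marked vertices of $Y^a$ have mass at most
$$\frac LT\cdot2(\mu+\ell)=\frac{2\rho}\Delta(\mu+\ell).\tag{4}$$

**Stranded vertices.** Call $\beta\in Y\cap B$ *stranded* if no blue edge joins it to an unmarked vertex of its stopped part. The marked set is $v^+$-measurable, and by (P1) so is the stranded set.

A blue edge alive at time $v^+$ that starts at a stranded vertex stays in its stopped part, so it ends at a marked vertex. By Lemma 3(2) and (4), the stranded vertices of $Y^a$ have mass at most
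$$\frac{4\rho}\Delta(\mu+\ell)+2\ell.\tag{5}$$

**Bad seeds.** The *history* of a blue edge is $(z_\tau)_{\tau<w^-}$. By (P2), the blue edges inside one early part have at most $K^2$ histories.

Call $s\in\mathbb F_q$ *bad* for that part if two distinct histories among these give the same value of $\sum_{\tau<w^-}z_\tau s^\tau$. A nonzero polynomial of degree below $K$ has fewer than $K$ roots, so at most $K^5\le\rho q$ values are bad.

The seed $s_{v^-}$ starts after $u$ ends, so it affects neither early parts nor masses. Hence the vertices of $U^0\cap B$ whose seed $s_{v^-}$ is bad for their early part have mass at most $\rho\mu$.

**Covered vertices.** Among the vertices of $A$ at which $v$ is selected, a *strand* is a maximal set that agrees on all coordinates except $(a_v,x_v)$. We identify each strand with the vertex set of the hypergraph.

Both of these coordinates start and are revealed at time $v^-$. So a strand has uniform mass and lies either inside $U$ or outside it. From level $v^-$ onward its vertices lie in distinct clusters, so each stopped part contains at most $K$ of them.

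Call $\alpha\in Y^0\cap A$ *covered* if some hyperedge through $\alpha$ in its strand lies within one stopped part. This property is $v^+$-measurable. Apply Lemma 1 to each strand inside $U$. By (3), the covered vertices have mass at most
$$2\rho(\mu+\ell).\tag{6}$$

**Good vertices.** Call $\beta\in Y^0\cap B$ *good* if its seed $s_{v^-}$ is not bad for its early part and no $\beta^a$ is stranded. The good set is $v^+$-measurable.

**Claim 2.** *If a blue edge joins a good $\beta$ to an unmarked $\alpha$ in the same stopped part, then $\alpha$ is covered.*

*Proof.* Let $X$ be the part, stopped at time $t$, and write $\alpha=\alpha(\beta,\lambda)$. Fix a role $a$. Since $\beta^a$ is not stranded, there is an unmarked vertex $\alpha'=\alpha(\beta^a,\lambda')$ in $X$.

The vertices $\beta$ and $\beta^a$ have the same offsets, seeds and direction $i=i_w$. So the profiles of $\alpha$ and $\alpha'$ can differ only in entry $i$. Neither profile has $i$ marked, so by Claim 1 they are equal. Therefore
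$$\phi_\tau(\lambda,s_\tau)=\phi_\tau(\lambda',s_\tau)\qquad\text{for }w^-\le\tau\le t.$$

The first components give $z_\tau=z'_\tau$ throughout this range. The second component at $\tau=v^-$ then shows that the two histories have the same polynomial value at $s_{v^-}$. Both edges lie in the same early part and the seed is not bad, so the histories are equal. Thus $\lambda$ and $\lambda'$ agree on all blocks that start by time $t$.

By (P1), the vertex $\alpha(\beta^a,\lambda)$ lies in the level-$t$ cluster of $\alpha'$, and hence in $X$. As $a$ varies, these vertices form the hyperedge $e(x_v(\beta),\lambda_v)$ in the strand of $\alpha$. ∎

**Wrapping up.** By Claim 2, every blue edge alive at time $v^+$ from a good vertex ends at a marked or covered vertex of $Y^0$. By Lemma 3(2), (4) and (6), the good vertices have mass at most $8\rho(\mu+\ell)+2\ell$.

Every other vertex of $Y^0\cap B$ has a bad seed or a stranded $\beta^a$. Adding $\rho\mu$, and adding (5) once for each role, we obtain
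$$\omega(Y^0\cap B)\le13\rho\mu+(12\rho+2\Delta+2)\ell\le13\rho\mu+5\Delta\ell.$$
By (2), this gives $\omega(Y\cap B)\le13\rho\,\omega(U)+5J\Delta^2\ell$.

Finally, $Y$ is a union of parts of $\mathcal X_{v^+}$, so Lemma 3(2) gives $\omega(Y\cap A)\le2\omega(Y\cap B)+2\ell$. Hence
$$\omega(Y)\le39\rho\,\omega(U)+17J\Delta^2\ell.\qquad∎$$

### Proof of Lemma 6

For a dyadic interval $I$, put $f(I)=\omega_{I^+}(U_I)$. Let $u,v$ be its halves, and let $w$ and $\omega$ be as in Lemma 5. Note that $I\subseteq w$ and $U_I=U_u\cup U_v$. By Lemma 3(1) and Lemma 5,
$$
\begin{aligned}
f(u)+f(v)&\le\omega(U_u)+\omega(U_v)=\omega(U_I)+\omega(U_u\cap U_v)\\
&\le(1+39\rho)\,\omega(U_I)+17J\Delta^2\ell_w\\
&\le(1+39\rho)f(I)+19J\Delta^2\ell_w,
\end{aligned}
$$
where the last step uses $39\rho\le1$.

Let $\Phi_h$ be the sum of $f$ over the intervals of height $h$, and sum the inequality over all $I$ of height $h+1$. The epochs that occur have the same height, so their losses total at most $2N$. Each of them contains at most $R/2$ such intervals $I$. Hence
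$$\Phi_h\le(1+39\rho)\Phi_{h+1}+19J\Delta^2RN.$$

We have $\Phi_L\le2N$ and $(1+39\rho)^L\le e^{39J/57}\le R$. Therefore
$$\sum_{t=1}^K\omega_t(S_t)=\Phi_0\le R\,(2+19LJ\Delta^2R)N\le21L^2\Delta^2R^2N.$$
By Lemma 4, every pricing earns at most $17\kappa L^2\Delta^2R^2N$. ∎
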